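\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\dgn}{dgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}^V}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gc}{\overline{G}}
\numberwithin{equation}{section}

\title{The Strong Graph Complement Conjecture\\
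  for Bi-dense Graphs\\
  using Semidefinite Certificates\\
  and Edge Compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The graph complement conjecture (open since 2006) states that the
  minimum ranks of an $n$-vertex graph and of its complement add up to
  at most $n+2$. Its strong form asks for $\nu(G)+\nu(\Gc)\ge n-2$,
  where $\nu$ is Colin de Verdi\`ere's semidefinite parameter. We prove
  the strong form for all sufficiently large graphs in which the edge
  density between any two disjoint sets of linear size is bounded away
  from $0$ and from $1$. If only one of these two bounds is assumed, we
  obtain $\nu(G)+\nu(\Gc)\ge n-o(n)$. In particular, an arbitrary graph
  satisfies the conjecture with high probability once each pair of
  vertices is flipped with a fixed, arbitrarily small probability.

  The certificates come from a new monotonicity property: compressing a
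  graph along an edge never increases $\nu$. For general graphs the
  conjecture remains open.
\end{abstract}

\section{Introduction}

A positive semidefinite matrix of rank $r$ describes a sum of $r$
squares of linear forms. If a graph prescribes which mixed monomials
occur in this sum, then the search for few squares becomes a
combinatorial problem. It has been studied in the language of orthogonal
representations~\cite{LSS}, of Schr\"odinger operators on
graphs~\cite{CdV} and of minimum rank~\cite{FH}.

One of the central questions of the area is whether a graph and its
complement can both require many squares. The graph complement
conjecture, posed at an AIM workshop in 2006 (see~\cite{FH}), predicts
that they cannot. We work with its strong version, which is stated below
as Conjecture~\ref{conj:strong} and which asks in addition for a
transversality condition.

The recent proof of the Delta Conjecture by Hall~\cite{Hall} gives the
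strong version for regular graphs. For an irregular graph, however, the
two minimum degrees can fall short of the conjectured bound by a linear
amount. We remove all assumptions on the degrees and replace them by a
density condition. The idea is to move edges inside the graph, without
increasing $\nu$, until they accumulate in an almost complete subgraph.
The density condition supplies the small cliques along which the edges
are moved.

We do not settle the conjecture for all graphs. We prove that every large
counterexample contains two disjoint sets of linear size that are almost
completely joined or almost not joined at all, and that a counterexample
violating the bound by a linear amount contains pairs of both kinds. To
our knowledge, these statements are new.

The paper is organized in the following way.
Section~\ref{sec:background} collects definitions and earlier results.
In Section~\ref{sec:transversality}, we prove that compressions along
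edges do not increase $\nu$. Section~\ref{sec:method} develops the two
tools shared by our constructions, namely sorting a clique and covering a
graph by cliques that behave like random samples. In
Section~\ref{sec:onesided}, we obtain the asymptotic form of the
conjecture when the graph or its complement is bi-dense
(Theorem~\ref{thm:onesided}). In Section~\ref{sec:twosided}, we obtain
the conjecture itself when both are bi-dense
(Theorem~\ref{thm:twosided}), and we describe what is missing for general
graphs. Section~\ref{sec:conclusions} contains concluding remarks.

\section{Background and Definitions}\label{sec:background}

We first fix our notation for graphs and matrices, and then review what
is known about the conjecture.

\subsection{Definitions from Graph Theory}

All graphs are finite and simple. Unless stated otherwise, $G$ has vertex
set $V$ of size $n$. We write $\Gc$ for its complement, $N(v)$ for the
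set of neighbors of $v$, and $\delta(G)$ for the minimum degree. The
\emph{degeneracy} $\dgn(G)$ is the largest minimum degree of a subgraph
of $G$. Equivalently, it is the least $d$ for which $V$ can be ordered so
that every vertex has at most $d$ earlier neighbors. We abbreviate
$x_+=\max\set{x,0}$.

\begin{definition}
  The graph $G$ is \emph{$(p,\varepsilon)$-bi-dense} if any two disjoint
  sets $X,Y\subseteq V$ with $\card{X},\card{Y}\ge\varepsilon n$ are
  joined by at least $p\card{X}\card{Y}$ edges.
\end{definition}

This notion is familiar from Ramsey theory~\cite{GRR}. It is much weaker
than quasirandomness. Even if $G$ and $\Gc$ are both bi-dense, the local
density may vary freely between $p$ and $1-p$.

The following operation goes back to Kelmans~\cite{Kelmans}. We apply it
only to adjacent vertices.

\begin{definition}
  Let $uv$ be an edge of $G$. The \emph{compression from $v$ to $u$}
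  replaces the edge $vw$ by $uw$ for every $w\ne u$ that is adjacent to
  $v$ but not to $u$.
\end{definition}

Thus, outside $\set{u,v}$, the neighborhoods of $u$ and $v$ become the
union and the intersection of their former neighborhoods, respectively.
Every other vertex keeps its number of neighbors in $\set{u,v}$, and
pairs avoiding $u$ and $v$ do not change.

\subsection{Definitions around Semidefinite Certificates}

Let $\Sym$ be the space of real symmetric matrices indexed by $V$, with
the trace inner product. Let $L(G)$ be the subspace of all $A$ with
$A_{uv}=0$ whenever $u$ and $v$ are distinct and non-adjacent. A matrix
in $L(G)$ is \emph{faithful} if $A_{uv}\ne0$ for every edge $uv$. The
\emph{minimum rank} $\mr(G)$ is the least rank of a faithful matrix.

\begin{definition}[Colin de Verdi\`ere~\cite{CdV}]
  A \emph{certificate} for $G$ is a faithful positive semidefinite matrix
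  $A\in L(G)$ with the \emph{Strong Arnold Property}: the only
  $X\in L(G)^\perp$ with $AX=0$ is $X=0$. The largest nullity of a
  certificate is denoted by $\nu(G)$.
\end{definition}

\begin{example}
  The all-ones matrix shows that $\nu(K_{k+1})\ge k$. For the cycle $C_4$,
  let $A$ be the matrix of the quadratic form
  \[
    (x_1+x_2+x_4)^2+(x_2+x_3-x_4)^2 .
  \]
  Its mixed monomials correspond exactly to the four edges. Every column
  of a matrix $X\in L(C_4)^\perp$ has at most one non-zero entry, and $A$
  has no zero column. So $AX=0$ forces $X=0$, and $\nu(C_4)\ge2$.
\end{example}

The parameter $\nu$ is minor monotone~\cite{CdV}. We only use that
$\nu(F)\le\nu(G)$ for every subgraph $F$ of $G$.

\begin{conjecture}[Strong graph complement conjecture~\cite{BBFHHH}]
  \label{conj:strong}
  Every graph $G$ on $n$ vertices satisfies
  \[
    \nu(G)+\nu(\Gc)\ge n-2 .
  \]
\end{conjecture}

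The path on four vertices attains equality. Since $\mr(G)\le n-\nu(G)$,
every graph satisfying Conjecture~\ref{conj:strong} also satisfies the
original graph complement conjecture $\mr(G)+\mr(\Gc)\le n+2$, even with
positive semidefinite matrices.

\subsection{Historical Notes}

Lov\'asz, Saks and Schrijver~\cite{LSS} constructed faithful positive
semidefinite matrices whose nullity is the connectivity of the graph.
Sinkovic and van der Holst~\cite{SvdH} showed that the complement of a
graph of tree-width $k$ has such a matrix of rank at most $k+2$. Barioli
et al.~\cite{BBFHHH} studied Conjecture~\ref{conj:strong} together with
its weaker variants, in particular for joins of graphs. The minimum rank
and $\nu$ of random graphs were estimated by Hall, Hogben, Martin and
Shader~\cite{HHMS}. In 2025, Barioli, Fallat, Gupta and Li~\cite{BFGL}
proved the weak version of the conjecture, in which the bound $n-2$ is
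replaced by a fixed positive fraction of $n$. In 2026, Hall~\cite{Hall}
proved $\nu(G)\ge\delta(G)$, confirming a conjecture that originates with
Maehara in 1987. Further background is given in the survey~\cite{FH}.

\section{Compression as a Transversality Problem}\label{sec:transversality}

In this section, we turn a certificate for a compressed graph into a
certificate for the original graph. As in Colin de Verdi\`ere's proof of
minor monotonicity~\cite{CdV}, the argument rests on the stability of
transversal intersections.

Let $\cM_r\subseteq\Sym$ be the smooth manifold of positive semidefinite
matrices of rank $r$, and let $T_A$ be its tangent space at $A$. The
orthogonal complement of $T_A$ is $\set{X\in\Sym : AX=0}$. Hence the
Strong Arnold Property says precisely that
\begin{equation}\label{eq:transversal}
  T_A+L(G)=\Sym .
\end{equation}

\begin{theorem}\label{thm:compression}
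  If $H$ arises from $G$ by a compression along an edge, then
  $\nu(H)\le\nu(G)$.
\end{theorem}

\begin{proof}
  Suppose that the compression is from $v$ to $u$. Let $W$ be the set of
  vertices $w\ne u$ that are adjacent in $G$ to $v$ but not to $u$. Let
  $A\in\cM_r$ be a certificate for $H$.

  For a real parameter $\tau$, define a linear map $\Lambda_\tau$ on
  $\Sym$ with one coordinate for each non-edge of $H$. For a non-edge $vw$
  with $w\in W$, this coordinate of $\Lambda_\tau(M)$ is
  $M_{vw}-\tau M_{uw}$. For every other non-edge $xy$, it is $M_{xy}$.
  The map $\Lambda_0$ is surjective with kernel $L(H)$, so its restriction
  to $T_A$ is surjective by~\eqref{eq:transversal}. The implicit function
  theorem gives, for all small $\tau$, a matrix $M=M(\tau)\in\cM_r$ such
  that $M(\tau)\to A$ as $\tau\to0$ and
  \begin{equation}\label{eq:perturbed}
    \Lambda_\tau(M)=0,\qquad T_M+\ker\Lambda_\tau=\Sym .
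  \end{equation}

  Let $\tau\ne0$. Subtract $\tau^{-1}$ times row $v$ from row $u$, and
  then do the same for the columns. This congruence transforms $M$ into a
  matrix $B\in\cM_r$ with
  \[
    B_{uv}=M_{uv}-\tau^{-1}M_{vv},\qquad
    B_{uw}=M_{uw}-\tau^{-1}M_{vw},\qquad
    B_{vw}=M_{vw}
  \]
  for $w\notin\set{u,v}$. Entries avoiding $u$ and $v$ are unchanged. We
  distinguish four cases according to the adjacencies of $w$ in $G$, and
  take $\tau$ sufficiently small.
  \begin{itemize}
  \item If $w$ is adjacent to neither vertex, then $M_{uw}=M_{vw}=0$, so
    $B_{uw}=B_{vw}=0$.
  \item If $w$ is adjacent to $u$ only, then $M_{vw}=0$, so $B_{vw}=0$ and
    $B_{uw}=M_{uw}\ne0$.
  \item If $w\in W$, then $M_{vw}=\tau M_{uw}$ and $A_{uw}\ne0$, so
    $B_{uw}=0$ and $B_{vw}\ne0$.
  \item If $w$ is adjacent to both vertices, then $A_{vw}\ne0$, so
    $B_{vw}\ne0$ and $\lvert B_{uw}\rvert\to\infty$.
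  \end{itemize}
  Moreover, $A_{vv}>0$ because $A$ is positive semidefinite and
  $A_{uv}\ne0$. Therefore $\lvert B_{uv}\rvert\to\infty$, and $B$ is a
  faithful matrix in $L(G)$.

  The zero entries above were derived from $\Lambda_\tau(M)=0$ alone. Thus
  the congruence maps all of $\ker\Lambda_\tau$ into $L(G)$. It is a
  linear automorphism of $\Sym$ that preserves $\cM_r$, so it maps $T_M$
  onto $T_B$. Now~\eqref{eq:perturbed} gives $T_B+L(G)=\Sym$. Hence $B$ is
  a certificate for $G$ with the same nullity as $A$.
\end{proof}

\begin{example}
  Consider the octahedron with non-edges $aa'$, $bb'$ and $cc'$. The
  compression from $c'$ to $a$ creates the edge $aa'$. The subsequent
  compression from $c'$ to $b$ creates $bb'$. Now $a,a',b,b',c$ form a
  clique, so the octahedron has $\nu\ge4$. Being planar, it has no $K_5$
  minor. The gain over a contraction is that $c'$ survives the first step
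  and can be used again.
\end{example}

\section{Methodology}\label{sec:method}

\subsection{Overview}

Both of our main constructions consist of the following steps.
\begin{itemize}
\item Step 1: Cover almost all vertices by disjoint cliques of bounded
  size that are representative samples of the vertex set.
\item Step 2: Compress inside these cliques until almost all edges between
  certain selected vertices are present.
\item Step 3: Take a certificate for the resulting almost complete
  subgraph.
\item Step 4: Transfer it to the original graph by
  Theorem~\ref{thm:compression}.
\end{itemize}
Section~\ref{sec:sorting} provides what is needed for Steps~2 and~3, and
Section~\ref{sec:sampling} deals with Step~1.

\subsection{Sort a Clique}\label{sec:sorting}

\begin{lemma}\label{lem:sort}
  Let $C=\set{c_1,\dots,c_t}$ be a clique. There is a sequence of
  compressions along edges of $C$ after which every vertex outside $C$
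  that had $j$ neighbors in $C$ has exactly the neighbors
  $c_1,\dots,c_j$ in $C$. Only pairs with exactly one vertex in $C$ are
  changed.
\end{lemma}

\begin{proof}
  Compressions inside $C$ change only such pairs, and they preserve the
  number of neighbors in $C$ of every outside vertex. As long as some
  outside vertex is adjacent to $c_j$ but not to $c_i$ with $i<j$,
  compress from $c_j$ to $c_i$. This decreases $\sum_i i\deg(c_i)$, so the
  process stops.
\end{proof}

We call this \emph{sorting} the clique. We will need Hall's theorem for
Step~3. Sorting gives a short proof of it, which we include to keep the
paper self-contained. Like Hall's proof, it follows a maximum cardinality
search.

\begin{theorem}[Hall~\cite{Hall}]\label{thm:delta}
  Every graph $G$ satisfies $\nu(G)\ge\dgn(G)$.
\end{theorem}

\begin{proof}
  By monotonicity under subgraphs, it suffices to show
  $\nu(G)\ge\delta(G)$. Visit the vertices one at a time, always choosing
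  an unvisited vertex $w$ for which the number $d(w)$ of visited neighbors
  in $G$ is largest. By compressions and deletions, we maintain a graph
  consisting of the unvisited vertices and a clique $c_1,c_2,\dots$ such
  that the unvisited vertices induce the same graph as in $G$, and the
  neighbors in the clique of each unvisited $w$ are $c_1,\dots,c_{d(w)}$.
  Initially the clique is empty.

  Suppose that $v$ is visited next, and let $j=d(v)$. By the choice of
  $v$, the vertices $c_i$ with $i>j$ have no unvisited neighbors. We
  delete them and sort the clique $c_1,\dots,c_j,v$. This restores the
  invariant. When only one vertex $v$ is unvisited, it forms a clique with
  $c_1,\dots,c_{d(v)}$, and $d(v)\ge\delta(G)$. The claim follows from
  Theorem~\ref{thm:compression}.
\end{proof}

\begin{corollary}\label{cor:almostcomplete}
  If some set of $\ell$ vertices of $G$ spans at most $Z$ non-edges, then
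  $\nu(G)\ge \ell-1-\sqrt{2Z}$.
\end{corollary}

\begin{proof}
  We may assume $\ell\ge1$. Let $d$ be the degeneracy of the induced
  subgraph. In a suitable order, its $i$th vertex has at least $i-1-d$
  earlier non-neighbors. Summing gives $Z\ge(\ell-1-d)^2/2$, and
  $\nu(G)\ge d$ by Theorem~\ref{thm:delta}.
\end{proof}

\subsection{Find Representative Cliques}\label{sec:sampling}

From now on, $0<p\le\frac12$ and $q=p/2$. The upper bound on $p$ is no
restriction, as bi-density becomes weaker when $p$ decreases.

\begin{lemma}\label{lem:split}
  Let $G$ be $(p,\varepsilon)$-bi-dense with $\varepsilon n\ge1$, and let
  $X\subseteq V$ with $\card{X}\ge4\varepsilon n$. Then fewer than
  $\varepsilon n$ vertices have fewer than $q\card{X}$ neighbors in $X$.
  If $\Gc$ is also $(p,\varepsilon)$-bi-dense, then fewer than
  $\varepsilon n$ vertices have more than $(1-q)\card{X}$ neighbors
  in~$X$.
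\end{lemma}

\begin{proof}
  Suppose that $Y$ consists of $\lceil\varepsilon n\rceil$ vertices with
  fewer than $q\card{X}$ neighbors in $X$. Then
  $\card{Y}\le2\varepsilon n\le\card{X}/2$. So $X\setminus Y$ has size at
  least $\card{X}/2\ge\varepsilon n$, and it is joined to $Y$ by fewer
  than $p\card{X\setminus Y}\card{Y}$ edges. This is a contradiction. The
  second statement follows by applying the first to $\Gc$.
\end{proof}

\begin{definition}
  Sets $S_1,\dots,S_t\subseteq V$ are \emph{$q$-generic} if, for every
  non-empty $I\subseteq\set{1,\dots,t}$ and every choice of
  $S_i'\in\set{S_i,V\setminus S_i}$,
  \[
    q^{\card{I}}n\le\card[\Big]{\bigcap_{i\in I}S_i'}\le(1-q)^{\card{I}}n .
  \]
\end{definition}

For a vector-valued function $\varphi$ and a non-empty set $U$, we write
$\varphi[U]=\card{U}^{-1}\sum_{u\in U}\varphi(u)$. The next lemma finds a
clique on which $\varphi$ has nearly the correct mean. Its proof combines
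the greedy embedding technique for bi-dense graphs~\cite{GRR} with a
spectral truncation in the spirit of weak regularity~\cite{FK}. It is
important that the constants do not depend on the dimension of the target
space.

\begin{lemma}\label{lem:oneclique}
  Let $0<\beta\le\frac12$ and let $t\ge\beta^{-2}$ be an integer. There is
  an $\eta=\eta(p,\beta,t)$ with $0<\eta\le\frac18$ such that the
  following holds. Let $G$ be $(p,\varepsilon)$-bi-dense, let
  $U\subseteq V$ satisfy $1\le\varepsilon n\le\eta\card{U}$, and let
  $\varphi$ map $U$ into the unit ball of a Euclidean space. Then $U$
  contains a clique $Q$ of size $t$ with
  \[
    \norm{\varphi[Q]-\varphi[U]}\le7\beta .
  \]
  If $\Gc$ is also $(p,\varepsilon)$-bi-dense, then $Q$ can be chosen such
  that the sets $N(v)$, $v\in Q$, are $q$-generic.
\end{lemma}

\begin{proof}
  Put $K=(4q^{-t})^t$ and $\lambda=(\beta^2/K)^2$. Choose $J$ such that
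  the unit ball in any dimension at most $1/\lambda$ can be partitioned
  into at most $J$ sets of diameter at most $\beta$. Set
  $\sigma=q^t\beta/J$ and $\eta=2^{-t-3}\sigma$.

  The matrix $\card{U}^{-1}\sum_{u\in U}\varphi(u)\varphi(u)^T$ is
  positive semidefinite with trace at most $1$. Write $\varphi=\psi+\chi$,
  where $\psi$ is the projection of $\varphi$ onto the span of the
  eigenvectors with eigenvalues larger than $\lambda$. This span has
  dimension at most $1/\lambda$. For independent uniform $u,u'\in U$, the
  expectation of $\langle\chi(u),\chi(u')\rangle^2$ is the sum of the
  squares of the other eigenvalues, which is at most $\lambda$. Hence
  \begin{equation}\label{eq:smallcorrelation}
    \mathbb{E}\,\lvert\langle\chi(u),\chi(u')\rangle\rvert
    \le\sqrt\lambda=\beta^2/K .
  \end{equation}
  Partition $U$ into at most $J$ classes, on each of which the values of
  $\psi$ have diameter at most $\beta$. Let $U'$ be the union of the
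  classes of size at least $\beta\card{U}/J$. Then
  $\card{U'}\ge(1-\beta)\card{U}$.

  We now choose a random clique. Draw $z_1,\dots,z_t$ independently and
  uniformly from $U'$, and let $Z_i$ be the class of $z_i$. Suppose that
  $v_1,\dots,v_{i-1}$ have been chosen, and put
  \[
    C_j=Z_j\cap N(v_1)\cap\dots\cap N(v_{i-1})\qquad\text{for $j\ge i$}.
  \]
  Choose $v_i$ uniformly among those vertices of $C_i$ that have at least
  $q\card{C_j}$ neighbors in $C_j$ for all $j>i$. If $\Gc$ is bi-dense as
  well, we also require
  \begin{equation}\label{eq:cells}
    q\card{X}\le\card{N(v_i)\cap X}\le(1-q)\card{X}
  \end{equation}
  for each of the $2^{i-1}$ cells $X$ into which
  $N(v_1),\dots,N(v_{i-1})$ divide $V$.

  By induction, $\card{C_j}\ge q^{i-1}\card{Z_j}$ and
  $\card{X}\ge q^{i-1}n$. So all these sets have size at least
  $\sigma\card{U}\ge4\varepsilon n$. There are at most $2^{t+1}$ of them,
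  and Lemma~\ref{lem:split} shows that our requirements exclude at most
  $2^{t+2}\varepsilon n\le\sigma\card{U}/2\le\card{C_i}/2$ vertices. Thus
  there are at least $q^t\card{Z_i}/2$ choices for $v_i$. The set
  $Q=\set{v_1,\dots,v_t}$ is a clique of size $t$. If~\eqref{eq:cells} was
  imposed, then its neighborhoods are $q$-generic. This follows by
  induction on $\card{I}$, since an intersection that involves only
  indices smaller than $i$ is a union of cells.

  A sequence $(v_1,\dots,v_t)$ determines the classes $Z_i$. It therefore
  occurs with probability at most
  \[
    \prod_{i=1}^t\frac{\card{Z_i}}{\card{U'}}\cdot\frac{2}{q^t\card{Z_i}}
    \le K\card{U}^{-t}.
  \]
  Together with~\eqref{eq:smallcorrelation}, this gives
  $\mathbb{E}\,\lvert\langle\chi(v_i),\chi(v_j)\rangle\rvert\le\beta^2$
  for $i\ne j$. Consequently,
  $\mathbb{E}\norm{\chi[Q]}^2\le1/t+\beta^2\le2\beta^2$. Inequality
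  \eqref{eq:smallcorrelation} also gives $\norm{\chi[U]}\le\beta$.

  Finally, let $y=t^{-1}\sum_i\psi(z_i)$. Since $v_i$ and $z_i$ lie in the
  same class, since the $z_i$ are independent, and since
  $\card{U\setminus U'}\le\beta\card{U}$, we have
  \[
    \norm{\psi[Q]-y}\le\beta,\qquad
    \mathbb{E}\norm{y-\psi[U']}\le t^{-1/2}\le\beta,\qquad
    \norm{\psi[U']-\psi[U]}\le2\beta .
  \]
  Adding the five estimates yields
  $\mathbb{E}\norm{\varphi[Q]-\varphi[U]}\le(5+\sqrt2)\beta<7\beta$. So
  some outcome is as required.
\end{proof}

Removing a representative clique hardly changes the mean of the remaining
vertices. We can therefore iterate.

\begin{lemma}\label{lem:packing}
  Let $0<\gamma<1$ and $t=\lceil196\gamma^{-4}\rceil$. There is an
  $\eta=\eta(p,\gamma)$ with $0<\eta\le\frac18$ such that, for $G$, $U$
  and $\varphi$ as in Lemma~\ref{lem:oneclique} with this $\eta$, all but
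  at most $\gamma\card{U}$ vertices of $U$ can be partitioned into cliques
  $Q$ of size $t$, each of which satisfies
  \[
    \norm{\varphi[Q]-\varphi[U]}\le\gamma .
  \]
  If $\Gc$ is also $(p,\varepsilon)$-bi-dense, then the neighborhoods of
  the vertices of each clique can be taken to be $q$-generic.
\end{lemma}

\begin{proof}
  Let $\beta=\gamma^2/14$, and let $\eta$ be $\gamma$ times the constant
  of Lemma~\ref{lem:oneclique}. Start with $U_0=U$. While
  $\card{U_j}\ge\gamma\card{U}$, that lemma gives a clique
  $Q_j\subseteq U_j$ with $\norm{\varphi[Q_j]-\varphi[U_j]}\le\gamma^2/2$,
  and we put $U_{j+1}=U_j\setminus Q_j$. If the process continues, then
  \[
    \varphi[U_{j+1}]-\varphi[U_j]
    =\frac{t}{\card{U_{j+1}}}\bigl(\varphi[U_j]-\varphi[Q_j]\bigr)
  \]
  has norm at most $t\gamma/(2\card{U})$. There are at most $\card{U}/t$
  steps. Hence $\norm{\varphi[U_j]-\varphi[U]}\le\gamma/2$ whenever $Q_j$
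  is defined, and the claim follows.
\end{proof}

\subsection{Summary}

A bi-dense graph can be almost covered by small cliques on which a given
vector-valued function has nearly its global mean. Inside these cliques
we may compress freely. In the next two sections, we choose the function
and the compressions such that Corollary~\ref{cor:almostcomplete} applies
to a large set.

\section{Certificates when \texorpdfstring{$G$}{G} is Bi-dense}
\label{sec:onesided}

Here we show that a bi-dense graph has a certificate whose rank exceeds
the degeneracy of the complement by at most $o(n)$. No assumption is made
on $\Gc$.

\subsection{Auxiliary Results}

We reserve a few vertices in each clique and push the non-edges onto
them. The following proposition counts the non-edges that cannot be
disposed of in this way.

\begin{proposition}\label{prop:reserve}
  Let $V$ be linearly ordered, and let $B_v$ be the set of non-neighbors
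  of $v$ that precede $v$. Let $Q_1,\dots,Q_N$ be disjoint cliques of size
  $t$, and let $0\le s\le t$ be an integer. Then
  \[
    \nu(G)\ge N(t-s)-1-\sqrt{2Z},\qquad\text{where}\quad
    Z=\sum_{i=1}^N\sum_{v\in V}\bigl(\card{B_v\cap Q_i}-s\bigr)_+ .
  \]
\end{proposition}

\begin{proof}
  Delete the vertices outside the cliques. Call the first $s$ vertices of
  each clique \emph{reserved} and the others \emph{selected}. We reveal
  the vertices in increasing order. After revealing $v$, we sort the
  revealed part of every clique that does not contain $v$. We do so in
  such a way that the non-neighbors of each outside vertex form an initial
  segment of that part. Let $z$ be the current number of non-edges between
  revealed selected vertices.

  Consider one such sorting, of the revealed part $C$ of $Q_i$. Suppose
  that a vertex outside $Q_i$ has $b$ non-neighbors in $C$. Before
  sorting, at least $(b-s)_+$ of them are selected. Afterwards, exactly
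  $(b-s)_+$ are. So during the step for $v$, the number of non-edges that
  are counted by $z$ and avoid $v$ does not increase.

  Before $v$ is revealed, it is not an end of any compressed edge, and all
  compressions in $Q_i$ take place between vertices preceding $v$. So at
  the moment of its revelation, $v$ still has exactly $\card{B_v\cap Q_i}$
  non-neighbors in the revealed part of $Q_i$. The step for $v$ therefore
  increases $z$ by at most $\sum_i(\card{B_v\cap Q_i}-s)_+$.

  In the end, the $N(t-s)$ selected vertices span at most $Z$ non-edges.
  Now apply Corollary~\ref{cor:almostcomplete} and
  Theorem~\ref{thm:compression}.
\end{proof}

\subsection{The Asymptotic Bound}

\begin{theorem}\label{thm:onesided}
  For all $p$ and $0<\zeta<1$ there are $\varepsilon>0$ and $n_0$ such
  that every $(p,\varepsilon)$-bi-dense graph $G$ on $n\ge n_0$ vertices
  satisfies
  \[
    \nu(G)\ge n-\dgn(\Gc)-\zeta n .
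  \]
  In particular, $\nu(G)+\nu(\Gc)\ge(1-\zeta)n$.
\end{theorem}

\begin{proof}
  Let $\gamma=\zeta^2/32$, take $t$ and $\eta$ from
  Lemma~\ref{lem:packing}, and put $\varepsilon=\eta$. Assume
  $n\ge\max\set{1/\varepsilon,2/\zeta}$. Let $d=\dgn(\Gc)$, and order $V$
  such that the sets $B_v$ of Proposition~\ref{prop:reserve} have size at
  most $d$.

  Define $\varphi(u)\in\R^V$ to have coordinate $n^{-1/2}$ at $v$ if
  $u\in B_v$, and coordinate $0$ otherwise. Lemma~\ref{lem:packing} with
  $U=V$ gives disjoint cliques $Q_1,\dots,Q_N$ of size $t$ with
  $Nt\ge(1-\gamma)n$ and
  \[
    \frac1n\sum_{v\in V}
    \Bigl(\frac{\card{B_v\cap Q_i}}{t}-\frac{\card{B_v}}{n}\Bigr)^2
    \le\gamma^2\qquad\text{for $1\le i\le N$}.
  \]
  Put $s=\lceil td/n\rceil$, so that $t\card{B_v}/n\le s\le t$ for all
  $v$. By the Cauchy--Schwarz inequality,
  $\sum_v(\card{B_v\cap Q_i}-s)_+\le\gamma tn$ for every $i$. Hence
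  $Z\le\gamma n^2$. Moreover,
  \[
    N(t-s)\ge(1-\gamma)n\Bigl(1-\frac st\Bigr)
    \ge n-d-\frac nt-\gamma n\ge n-d-2\gamma n .
  \]
  Proposition~\ref{prop:reserve} now yields
  \[
    \nu(G)\ge n-d-2\gamma n-1-\sqrt{2\gamma}\,n\ge n-d-\zeta n .
  \]
  The last statement follows since $\nu(\Gc)\ge d$ by
  Theorem~\ref{thm:delta}.
\end{proof}

Bi-density was used only to find the cliques. In an arbitrary graph we can
insert them instead, at the cost of linearly many edges.

\begin{corollary}\label{cor:planted}
  For every $0<\zeta<1$ there are $t$ and $n_0$ with the following
  property. Every graph $G$ on $n\ge n_0$ vertices can be turned into a
  graph $G'$ with $\nu(G')+\nu(\overline{G'})\ge(1-2\zeta)n$ by adding
  fewer than $t$ edges at each vertex.
\end{corollary}

\begin{proof}
  Define $\gamma$, $t$, $d$, the order and $\varphi$ from $G$ as in the
  previous proof. Apply Lemma~\ref{lem:packing} to the complete graph on
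  $V$, and let $G'$ arise from $G$ by making the resulting sets $Q_i$
  cliques. The sets $B_v$ can only shrink, so the same computation gives
  $\nu(G')\ge n-d-\zeta n$. Also
  $\nu(\overline{G'})\ge\dgn(\overline{G'})\ge d-t\ge d-\zeta n$ for
  large $n$.
\end{proof}

\section{Certificates when \texorpdfstring{$G$ and $\Gc$}{G and its
  Complement} are Bi-dense}\label{sec:twosided}

To prove Conjecture~\ref{conj:strong} itself, we have to make up for the
error term of Theorem~\ref{thm:onesided}. We do this by gaining a linear
amount in an additional round of compressions before the cliques are
sorted.

\subsection{Auxiliary Results}

Let $h(G)$ be the largest integer $h\ge0$ such that at least $h$ vertices
of $G$ have degree at least $h$. We start with a standard observation.

\begin{lemma}\label{lem:hindex}
  Every graph satisfies $h(G)+h(\Gc)\ge n-1$.
\end{lemma}

\begin{proof}
  Let $h=h(G)$. At most $h$ vertices have degree at least $h+1$. So at
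  least $n-h$ vertices have degree at least $n-1-h$ in $\Gc$.
\end{proof}

Our goal is to show that $\nu(G)$ exceeds $h(G)$ by a linear amount. Fix
an integer $m\ge2/q$ with $(1-q)^m\le q/2$, and put
\begin{equation}\label{eq:alpha}
  \alpha=q^{m+1}/4 .
\end{equation}
Since $q\le\frac14$, we have $4\alpha\le q/(4m)$. An \emph{exchange} in a
family of sets replaces two members by their union and their intersection.
This is the effect of a compression on neighborhoods.

\begin{lemma}\label{lem:boost}
  Let $t\ge1/\alpha$ and $0\le\theta\le1-q$. Suppose that
  $S_1,\dots,S_t\subseteq V$ are $q$-generic and that at least
  $(\theta-\alpha)t$ of them have size at least $\theta n$. Then, after
  suitable exchanges, at least $(\theta+3\alpha)t$ of the sets have size
  at least $(\theta+4\alpha)n$.
\end{lemma}

\begin{proof}
  Choose $\rho=\lceil(\theta-\alpha)t\rceil_+\le\theta t$ sets of size at
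  least $\theta n$, and divide them into
  $\lceil\rho/m\rceil\le qt/2+1$ groups of at most $m$ sets. At least $qt$
  sets were not chosen, and $qt\ge16m$. We can thus assign to each group
  its own set $D$ among those not chosen.

  If a group consists of $R_1,\dots,R_j$, exchange $R_1,\dots,R_j$ in turn
  with the current version of $D$, which always receives the intersection.
  The set $R_i$ gains
  \[
    D\cap R_1\cap\dots\cap R_{i-1}\cap(V\setminus R_i),
  \]
  written in terms of the original sets. This intersection has at least
  $q^{m+1}n=4\alpha n$ elements. So all $\rho$ chosen sets reach the
  required size.

  At least $qt/2-1$ sets have not been used. They contain at least
  $qt/(2m)-2\ge qt/(4m)\ge4\alpha t$ disjoint groups of $m$ sets. In each
  of these groups, exchanges produce the union of all members. Its size is
  at least
  \[
    \bigl(1-(1-q)^m\bigr)n\ge(1-q/2)n\ge(\theta+4\alpha)n .
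  \]
  In total, we obtain at least $\rho+4\alpha t\ge(\theta+3\alpha)t$ sets
  of the required size.
\end{proof}

The next lemma shows that such exchanges can be carried out in many
cliques without losing their effect, provided that the cliques are treated
in the right order.

\begin{lemma}\label{lem:goodpairs}
  Let $Q_1,\dots,Q_N$ be disjoint cliques of size $t$, and let $k\le t$ be
  a positive integer. For each $i$, let $(S_v)_{v\in Q_i}$ arise from
  $(N(v))_{v\in Q_i}$ by exchanges. Call a pair $i<j$ \emph{good} if at
  least $k$ vertices $v\in Q_i$ satisfy $\card{S_v\cap Q_j}\ge k$. If at
  most $\omega$ pairs are not good, then
  \[
    \nu(G)\ge kN-1-t\sqrt{2\omega}.
  \]
\end{lemma}

\begin{proof}
  First perform the compressions corresponding to the exchanges in
  $Q_1,Q_2,\dots,Q_N$, in this order. Then sort $Q_N,Q_{N-1},\dots,Q_1$,
  in this order. Let $T_i$ consist of the first $k$ vertices of $Q_i$ in
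  the numbering used for sorting.

  Let $i<j$ be a good pair. The edges between $Q_i$ and $Q_j$ are affected
  only by compressions in these two cliques. Directly after the exchanges
  in $Q_i$, each $v\in Q_i$ has the neighbors $S_v\cap Q_j$ in $Q_j$. The
  compressions in $Q_j$ preserve the number of these neighbors. Once $Q_j$
  is sorted, at least $k$ vertices of $Q_i$ are therefore adjacent to all
  of $T_j$. After $Q_i$ is sorted as well, $T_i$ is completely joined to
  $T_j$.

  Hence the $kN$ vertices of $T_1\cup\dots\cup T_N$ span at most
  $t^2\omega$ non-edges. The claim follows from
  Corollary~\ref{cor:almostcomplete} and Theorem~\ref{thm:compression}.
\end{proof}

\subsection{The Exact Bound}

\begin{theorem}\label{thm:twosided}
  For every $p$ there are $\varepsilon>0$ and $n_0$ such that the
  following holds, with $\alpha=\alpha(p)$ as in~\eqref{eq:alpha}. If $G$
  has $n\ge n_0$ vertices and both $G$ and $\Gc$ are
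  $(p,\varepsilon)$-bi-dense, then
  \[
    \nu(G)\ge h(G)+\frac{\alpha n}{2}
    \qquad\text{and}\qquad
    \nu(G)+\nu(\Gc)\ge(1+\alpha)n-1 .
  \]
  In particular, the strong graph complement conjecture is true for $G$.
\end{theorem}

\begin{proof}
  The assumptions are symmetric in $G$ and $\Gc$. By
  Lemma~\ref{lem:hindex}, it thus suffices to prove the first inequality.
  Put
  \[
    \xi=\alpha^2/100,\qquad \gamma=\xi^2,\qquad b=\lceil1/\xi\rceil .
  \]
  Take $t$ and $\eta$ from Lemma~\ref{lem:packing}, and let
  $\varepsilon=\eta/(2b)$. Then $t\ge1/\alpha$ and
  $2\gamma^2\le\alpha^3\xi$. We assume that $n$ is large in terms of these
  constants.

  Let $\theta=h(G)/n$, and let $R$ be a set of $\theta n$ vertices of
  degree at least $\theta n$. By Lemma~\ref{lem:split} with $X=V$, fewer
  than $\varepsilon n$ vertices have degree more than $(1-q)n$. Hence
  $\theta\le1-q$. Put $k=\lceil(\theta+\alpha)t\rceil$, so that
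  $k\le(\theta+2\alpha)t\le t$.

  We begin by dividing $V$ into blocks. Consider the family consisting of
  $V$, $R$ and all Boolean combinations of at most $t$ neighborhoods. Its
  size is polynomial in $n$. Assign each vertex independently and
  uniformly to one of $b$ blocks $U_1,\dots,U_b$. By Hoeffding's
  inequality and the union bound, there is an outcome in which
  $\card{S\cap U_\ell}$ differs from $\card{S}/b$ by at most $n^{2/3}$ for
  all $\ell$ and all $S$ in the family. For such an outcome,
  \begin{equation}\label{eq:blocks}
    \frac{n}{2b}\le\card{U_\ell}\le\frac{2n}{b}
    \qquad\text{and}\qquad
    \Bigl\lvert\frac{\card{S\cap U_\ell}}{\card{U_\ell}}
      -\frac{\card{S}}{n}\Bigr\rvert\le\frac\alpha2 .
  \end{equation}

  Next we treat the blocks one after the other. In each block we choose
  cliques, and for each clique we \emph{mark} at most $t$ subsets of $V$.
  Let $\cF_\ell$ be the multiset of sets marked for cliques in
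  $U_1,\dots,U_{\ell-1}$. It has at most $n$ members. So the function
  \[
    \varphi(v)=\frac1{\sqrt2}
    \Bigl(\mathbf 1_R(v),\;
      \bigl(n^{-1/2}\,\mathbf 1_S(v)\bigr)_{S\in\cF_\ell}\Bigr)
  \]
  takes values in a unit ball. We apply Lemma~\ref{lem:packing} to
  $U_\ell$ and $\varphi$. Let $Q$ be one of the resulting cliques, and
  write
  $\Delta_S=\card{S\cap Q}/t-\card{S\cap U_\ell}/\card{U_\ell}$. Then
  \begin{equation}\label{eq:deviation}
    \Delta_R^2+\frac1n\sum_{S\in\cF_\ell}\Delta_S^2
    \le2\gamma^2\le\alpha^3\xi .
  \end{equation}
  In particular $\lvert\Delta_R\rvert\le\alpha/2$, and~\eqref{eq:blocks}
  gives $\card{R\cap Q}\ge(\theta-\alpha)t$. The neighborhoods of the
  vertices of $Q$ are $q$-generic, so Lemma~\ref{lem:boost} applies to
  them. We fix the exchanges it provides and mark the resulting sets of
  size at least $(\theta+4\alpha)n$. There are at least
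  $(\theta+3\alpha)t$ of these, and they all satisfy~\eqref{eq:blocks}.

  Number all cliques $Q_1,\dots,Q_N$ block by block. Then
  $(1-\gamma)n\le Nt\le n$. It remains to count the pairs that are not
  good in the sense of Lemma~\ref{lem:goodpairs}. Fix a clique
  $Q=Q_j\subseteq U_\ell$. If $S\in\cF_\ell$ has fewer than $k$ elements
  in $Q_j$, then $\lvert\Delta_S\rvert>\alpha$ by~\eqref{eq:blocks}.
  By~\eqref{eq:deviation}, there are at most $\alpha\xi n$ such sets. If
  $Q_i$ lies in an earlier block and $i<j$ is not good, then more than
  $(\theta+3\alpha)t-k\ge\alpha t$ of the sets marked for $Q_i$ are of
  this kind. This happens for at most $\xi n/t$ indices $i$. Furthermore,
  the block $U_\ell$ itself contains at most $2\xi n/t$ cliques.
  Altogether, at most $3\xi(n/t)^2$ pairs are not good.

  Lemma~\ref{lem:goodpairs} now gives
  \[
    \nu(G)\ge(\theta+\alpha)(1-\gamma)n-1-\sqrt{6\xi}\,n
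    \ge h(G)+\bigl(\alpha-\gamma-\sqrt{6\xi}\bigr)n-1 .
  \]
  Since $\gamma+\sqrt{6\xi}<\alpha/3$, the right-hand side is at least
  $h(G)+\alpha n/2$ for large $n$.
\end{proof}

The hypothesis of Theorem~\ref{thm:twosided} is produced by any fixed
amount of random noise, whatever graph we start from.

\begin{corollary}\label{cor:smoothed}
  For every $0<\pi\le\frac12$ there are $c>0$ and $n_0$ with the following
  property. Let $G_0$ be any graph on $n\ge n_0$ vertices, and let $G$
  arise from $G_0$ by changing the adjacency of each pair independently
  with probability $\pi$. Then $G$ satisfies
  Conjecture~\ref{conj:strong} with probability at least $1-e^{-cn^2}$.
\end{corollary}

\begin{proof}
  Take $\varepsilon$ from Theorem~\ref{thm:twosided} for $p=\pi/2$. Each
  pair is an edge of $G$ with probability between $\pi$ and $1-\pi$. Let
  $X$ and $Y$ be disjoint sets of size at least $\varepsilon n$. By
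  Hoeffding's inequality, the density between them lies outside $[p,1-p]$
  with probability at most $2\exp(-\pi^2\varepsilon^2n^2/2)$. There are at
  most $3^n$ such pairs of sets, and the claim follows.
\end{proof}

\subsection{Missing Certificates for General Graphs}

It would be enough for Conjecture~\ref{conj:strong} to have
$\nu(G)\ge n-\dgn(\Gc)-2$, or $\nu(G)\ge h(G)$, for all graphs. Without a
density assumption, both inequalities fail by a linear amount.

\begin{example}\label{ex:pathpower}
  Let $n=4k$, and join distinct $i,j\in\set{1,\dots,n}$ if
  $\lvert i-j\rvert\le k$. In a faithful matrix, the first $n-k$ rows and
  the last $n-k$ columns form a non-singular triangular submatrix. Hence
  $\nu(G)\le k$. On the other hand, the $2k$ middle vertices have degree
  $2k$, so $h(G)\ge2k$. Placing them last in the order shows that
  $\dgn(\Gc)\le2k-1$.
\end{example}

The proof of Corollary~\ref{cor:planted} shows that adding a graph of
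bounded degree almost doubles $\nu$ in this example. So one cannot simply
remove the inserted cliques from a certificate. A proof for all graphs has
to compensate for this loss by showing that $\nu(\Gc)$ is correspondingly
larger than $\dgn(\Gc)$. We have not been able to do this.

\section{Conclusions and Future Work}\label{sec:conclusions}

\subsection{Conclusions}

We showed that compressions along edges do not increase the parameter
$\nu$, and we used them to construct certificates of large nullity. This
proves the strong graph complement conjecture, and with it the original
conjecture, for all large graphs that are bi-dense together with their
complements. It also proves the asymptotic form of the conjecture when one
of the two graphs is bi-dense. Our constants $\varepsilon$ are extremely
small and the thresholds $n_0$ correspondingly large, so the results say
nothing about small graphs.

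\subsection{Future Work}

The main remaining case is that of graphs with large complete and large
empty bipartite pairs, such as blow-ups of a fixed graph. Here it would be
natural to study the largest clique that can be reached from $G$ by
compressions along edges. If the orders of these cliques for $G$ and $\Gc$
always added up to at least $n$, then Conjecture~\ref{conj:strong} would
follow from Theorem~\ref{thm:compression}.

A more modest aim is to remove the error term of
Theorem~\ref{thm:onesided} when $G$ is bi-dense and has a positive density
of non-edges. It would also be interesting to know how fast the noise
$\pi$ in Corollary~\ref{cor:smoothed} may tend to zero.

\end{document}
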